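\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Null}{Null}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\ell_{\min}}

\title{Cycles and Robin deficiency on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an index formula for the Robin deficiency of every real eigenfunction of a Schr\"odinger operator on a finite metric graph. The eigenvalue is arbitrary, and the eigenfunction may vanish at vertices and on whole edges. This removes both hypotheses of a theorem of Band, Prokhorova, and Sofer. The formula contains a new term, given by an index of a quadratic form on the cycles inside the Robin domains. Using the same form, we obtain optimal bounds on the Robin count. In particular, the Neumann surplus takes every value from $1-\beta-L$ to $2\beta-1$ on suitable graphs with any Betti number $\beta\ge1$ and any number $L\ge2$ of leaves. This disproves a conjecture of Alon and Band. For graphs without bridges the optimal bounds are $2-\beta$ and $2\beta-2$.
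\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Courant's theorem allows the $n$-th eigenfunction at most $n$ nodal domains. On Euclidean domains and manifolds, the shortfall is computed by the two-sided Dirichlet-to-Neumann map \cite{CJM,BCM,BCHS}. Band, Prokhorova, and Sofer \cite{BPS} carried this result to metric graphs. They also extended it from the zeros of an eigenfunction $f$ to its $\alpha$-Robin points, at which $f'/f=\cot\alpha$. For the Neumann-Kirchhoff Laplacian they proved, in the notation recalled below, that
\begin{equation}\label{eq:BPS}
N(\lambda)-\nu_\alpha=\#\{\text{zeros of }f\}-\Pos\Lambda^f_\alpha(\lambda+\eps),
\end{equation}
and that two indices of the Robin map $\Lambda_\alpha^f$ do not depend on $\alpha$ \cite[thms.~1.4, 1.5]{BPS}. Both results assume that $f$ does not vanish at a vertex of degree larger than two, and that $\lambda>(\pi/\lmin)^2$, where $\lmin$ is the shortest edge length.

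Theorems \ref{thm:def} and \ref{thm:stab} below make neither assumption and allow a potential. They show that \eqref{eq:BPS} needs a correction in general, and they compute it. We then ask which values the deficiency can take. Theorems \ref{thm:bounds} and \ref{thm:sharp} give optimal bounds, and for $\alpha=\pi/2$ they disprove a conjecture of Alon and Band \cite{AB}.

\subsection*{Quantum graph preliminaries}

Let $\Gamma$ be a finite connected metric graph with first Betti number $\beta=\beta(\Gamma)$. We treat interior points of edges as vertices of degree two when convenient. Edges are oriented, so that a vertex $v$ of degree two has an incoming side $v_-$ and an outgoing side $v_+$. We write $f'$ for the derivative along the orientation and $\nabla f_e(v)$ for the derivative from $v$ into $e$. Sums over edges at a vertex are sums over edge ends. All functions are real.

Let $H=-d^2/dx^2+q$, $q\in L^\infty(\Gamma)$, with the Neumann-Kirchhoff conditions: $f$ is continuous and $\sum_e\nabla f_e(v)=0$ at each vertex. Eigenvalues are numbered from $1$, with multiplicity. The smallest and largest labels of $\lambda$ are $n(\lambda)$ and $N(\lambda)$. For a quadratic form or a self-adjoint operator, $\Mor$, $\Pos$, and $\Null$ denote the negative index, the positive index, and the dimension of the kernel. We put
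\[ \Mor_\le=\Mor+\Null,\qquad \Pos_\ge=\Pos+\Null . \]

\subsection*{Robin sets and Robin domains}

Fix an eigenpair $(\lambda,f)$ of $H$. Call an edge \emph{dead} if $f\equiv0$ on it and \emph{live} otherwise. Let $S$ be the subgraph formed by the live edges.

If there are no dead edges, let $Z$ be the zero set of $f$. In general, let $Z$ be a finite set consisting of the zeros of $f$ in $S$, the vertices outside $S$, and enough points of the dead edges to divide them into intervals whose Dirichlet spectrum lies above $\lambda$. Our results hold for every such choice. The nodal domains are the components of $S\setminus Z$. Their number is $\nu_0$, and $\beta_0=\beta(S\setminus Z)$.

\begin{defn}
A \emph{Robin set} is a finite set $\B=\B_0\sqcup\B_1$, where $Z\setminus S\subset\B_0\subset Z$ and $\B_1$ consists of points of degree two at which $f\ne0$. For $v\in\B_1$ define $\alpha_v\in(0,\pi)$ by $\cot\alpha_v=f'(v)/f(v)$. Let $S_\B$ be the graph obtained by cutting $S$ at $\B$, so that a point of degree $d$ becomes $d$ leaves. Its components are the \emph{Robin domains}, and $\nu_\B$ is their number.
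\end{defn}

The setting of \cite{BPS} is the case of a constant angle $\alpha\in[0,\pi)$. For $\alpha=0$ take $\B=Z$. For $\alpha\neq0$ take $\B_0=Z\setminus S$, and let $\B_1$ be the set $\mathcal P_\alpha$ of all points of degree two with $f\neq0$ and $f'/f=\cot\alpha$, provided that it is finite. It is always finite if $q=0$ and $\lambda>0$. For these Robin sets we use the subscript $\alpha$ in place of $\B$. The case $\alpha=\pi/2$ gives Neumann points and Neumann domains.

\subsection*{Robin map}

At $v\in\B_1$ consider the traces
\[ \tau u=u\cos\alpha_v-u'\sin\alpha_v,\qquad \tau'u=u\sin\alpha_v+u'\cos\alpha_v . \]
Given $\mu\in\R$ and $\xi\in\R^\B$, we look for a solution of $-u''+qu=\mu u$ which satisfies the Neumann-Kirchhoff conditions outside $\B$ and
\begin{equation}\label{eq:bvp}
u_e(z)=\xi(z)\quad(z\in\B_0,\ e\ni z),\qquad \tau u(v_\pm)=\xi(v)\quad(v\in\B_1).
\end{equation}
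Let $H_\B$ be the self-adjoint operator defined by these conditions with $\xi=0$. If $\mu$ is not an eigenvalue of $H_\B$, then $u$ exists and is unique. As in \cite{BPS}, the \emph{Robin map} $\Lambda=\Lambda^\B(\mu)$ is given by
\[ (\Lambda\xi)(z)=-\sum_e\nabla u_e(z)\quad(z\in\B_0),\qquad
(\Lambda\xi)(v)=\tau'u(v_-)-\tau'u(v_+)\quad(v\in\B_1). \]
For a constant angle we write $\Lambda^f_\alpha$. Throughout, $\eps>0$ is so small that $H$ and $H_\B$ have no eigenvalue other than $\lambda$ in $[\lambda-\eps,\lambda+\eps]$.

\subsection*{Cycle form}

Regard the points of $Z$ and $\B$ as vertices. On a live edge $e=[0,\ell]$ choose a solution $g$ of $-g''+qg=\lambda g$ with $fg'-f'g=1$, and put
\begin{equation}\label{eq:r}
r_e=\frac gf(\ell)-\frac gf(0).
\end{equation}
At an endpoint where $f=0$, we read $g/f$ as $g'/f'$. The number $r_e$ does not depend on $g$ and is additive under subdivision. If $f$ has no zero on the closed edge, then $r_e=\int_e f^{-2}\,dx>0$.

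A \emph{current} $y$ assigns a number $y_e$ to each live edge. We set $y_{e,v}=y_e$ at the initial end of $e$ and $y_{e,v}=-y_e$ at its terminal end. Let $Y$ be the space of pairs $(y,\xi)$, with $\xi\in\R^Z$, such that
\begin{equation}\label{eq:Y}
\sum_e y_{e,v}=0\quad(v\notin Z),\qquad
y_{e,z}=-\xi(z)\nabla f_e(z)\quad(z\in Z,\ e\ni z\text{ live}).
\end{equation}
On a dead edge, let $u_\xi$ be the solution of $-u''+qu=\lambda u$ with boundary values $\xi$.

\begin{defn}
The \emph{cycle form} of $f$ is the quadratic form on $Y$ given by
\[ X(y,\xi)=\sum_{e\text{ live}}r_ey_e^2-\sum_{e\text{ dead}}\int_e\big((u_\xi')^2+(q-\lambda)u_\xi^2\big)\,dx . \]
Let $Y_\B\subset Y$ be the subspace where $\xi=0$ on $\B_0$ and $y=0$ on the edges adjacent to $\B_1$, and let $X_\B=X|_{Y_\B}$.
\end{defn}

Since $\sum_e\nabla f_e(z)=0$, the current $y$ in \eqref{eq:Y} is a cycle of $S$. It determines $\xi$ on $Z\cap S$, because $\nabla f_e(z)\neq0$ for live $e$. Hence
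\begin{equation}\label{eq:dim}
\dim Y\le\beta(S)+|Z\setminus S|,\qquad Y_\B\subset H_1(S_\B;\R).
\end{equation}
If $f$ does not vanish at a vertex of degree larger than two, then $S=\Gamma$ and all zeros have degree two. In this case $Y=H_1(\Gamma;\R)$, $Y_\B=H_1(S_\B;\R)$, and $X=\sum_e r_ey_e^2$.

\subsection*{Robin deficiency formula}

\begin{thm}\label{thm:def}
For every eigenpair $(\lambda,f)$ of $H$ and every Robin set $\B$,
\begin{equation}\label{eq:main}
N(\lambda)-\nu_\B=\phi_\B-\Pos\Lambda^\B(\lambda+\eps)-\kappa_\B ,
\end{equation}
where
\[ \phi_\B=|\B_0|+\sum_{z\in Z\setminus\B_0}(\deg_S z-1),\qquad
\kappa_\B=\beta(S_\B)-\Pos_\ge X_\B . \]
The correction satisfies $0\le\kappa_\B\le\beta(S_\B)$. If $f$ does not vanish at a vertex of degree larger than two, then $\phi_\B=|Z|$ and $\kappa_\B=\Mor X_\B$.
\end{thm}

\subsection*{Stability of indices}

The next theorem shows that two indices of the Robin map depend on $\B$ only through the space $Y_\B$ of cycles which survive the cutting.

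\begin{thm}\label{thm:stab}
For every eigenpair $(\lambda,f)$ of $H$,
\begin{equation}\label{eq:X}
\Pos_\ge X=N(\lambda)-\nu_0+\beta_0,\qquad \Mor_\le X=|Z|-n(\lambda)+1 .
\end{equation}
For every Robin set $\B$,
\begin{align*}
\Mor\Lambda^\B(\lambda+\eps)&=\Pos_\ge X-\Pos_\ge X_\B,\\
\Pos\Lambda^\B(\lambda-\eps)&=\Mor_\le X-\Mor_\le X_\B .
\end{align*}
\end{thm}

\begin{cor}\label{cor:old}
Let $(\lambda,f)$ be any eigenpair. Suppose either that $\alpha=0$, or that $q=0$ and $\lambda>(\pi/\lmin)^2$. Then $\kappa_\alpha=0$ and
\[ \Mor\Lambda^f_\alpha(\lambda+\eps)=N(\lambda)-\nu_0,\qquad
\Pos\Lambda^f_\alpha(\lambda-\eps)=|Z|-n(\lambda)+1 . \]
\end{cor}

Together with \eqref{eq:main}, this contains \cite[thms.~1.1, 1.4, 1.5]{BPS}. The correction is necessary. In Section \ref{sec:proof} we give examples, with $\lambda\lmin^2$ arbitrarily close to $\pi^2$, in which $\kappa_{\pi/2}=\beta$ and $\Pos\Lambda^f_\alpha(\lambda-\eps)$ depends on $\alpha$.

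\subsection*{Optimal bounds}

Now let $q=0$, $\lambda>0$, and $\alpha\in(0,\pi)$. Suppose that $\Gamma$ is not a circle, and suppress its vertices of degree two. Call $f$ \emph{$\alpha$-generic} if $\lambda$ is simple, $f$ vanishes at no vertex, and $f'/f\neq\cot\alpha$ at every edge end at a vertex of degree at least three. The \emph{Robin surplus} of $f$ is
\[ \omega_\alpha=|\mathcal P_\alpha|-(n(\lambda)-1). \]
By Euler's formula, $n(\lambda)-\nu_\alpha=\beta-\beta(S_\alpha)-\omega_\alpha$. Thus the Robin deficiency equals $\beta-\omega_\alpha$ for all $\lambda>(\pi/\lmin)^2$.

Let $L$ be the number of leaves of $\Gamma$. For the Neumann surplus $\omega=\omega_{\pi/2}$, Alon and Band \cite[thm.~2.1]{AB} proved that
\begin{equation}\label{eq:AB}
1-\beta-L\le\omega\le2\beta-1 .
\end{equation}
They conjectured \cite[conj.~2.3]{AB} that
\begin{equation}\label{eq:conj}
-1-L\le\omega\le\beta+1 .
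\end{equation}

To state the bounds for all angles, put $b_v=(\deg_{\rm out}v-\deg_{\rm in}v)\cot\alpha$. For $\alpha\ne\pi/2$, let $V_\pm$ be the number of vertices with $\pm b_v>0$. For $\alpha=\pi/2$, put $V_+=L$ and $V_-=0$.

\begin{thm}\label{thm:bounds}
Every $\alpha$-generic eigenfunction satisfies
\begin{equation}\label{eq:bounds}
1-\beta-V_+\le\omega_\alpha\le2\beta-1+V_- .
\end{equation}
If $\alpha=\pi/2$ and $\Gamma$ has no bridges, then
\begin{equation}\label{eq:bridgeless}
2-\beta\le\omega\le2\beta-2 .
\end{equation}
\end{thm}

We say that an oriented combinatorial graph \emph{realizes} an interval if, for every choice of rationally independent edge lengths, each integer in the interval is the surplus of infinitely many $\alpha$-generic eigenfunctions.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $\alpha=\pi/2$. For all $\beta\ge1$ and $L\ge2$, some graph with these parameters realizes $[1-\beta-L,\,2\beta-1]$.
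\item Let $\alpha=\pi/2$. For all $\beta\ge3$ and $L\in\{0,1\}$, some graph with these parameters realizes $[2-\beta-L,\,2\beta-2]$. For $L=0$ this graph has no bridges.
\item Let $\alpha\ne\pi/2$. For every $\beta\ge1$, some oriented graph with Betti number $\beta$ realizes the whole interval \eqref{eq:bounds}.
\end{enumerate}
\end{thm}

Hence both inequalities in \eqref{eq:conj} fail for every $\beta\ge3$ when $L\ge2$, and for every $\beta\geq4$ when $L\le1$. One case remains undecided: we do not know whether the two endpoints of \eqref{eq:AB} can occur on a graph which has a bridge and at most one leaf.

We also obtain the optimal form of Courant's theorem for Neumann domains, with no genericity assumption. For related bounds, mainly on trees, see \cite{BH}.

\begin{cor}\label{cor:courant}
If $q=0$ and $\lambda>0$, then every eigenfunction has at most $n(\lambda)-1+\beta$ Neumann domains. For every $\beta\geq1$ there is a graph on which equality holds infinitely often.
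\end{cor}

\subsection*{Related work}

The form $X$ is a metric graph version of the weighted cycle intersection form of Bronski, DeVille, and Ferguson \cite{BDF} and of Berkolaiko, Bronski, and Goresky \cite{BBG}. The latter paper proves the matrix analogue of \eqref{eq:X} for eigenvectors with no zero entries. See \cite{Lin} for inequalities which allow zero entries. For generic eigenfunctions on metric graphs, another Morse index formula for the nodal count is the magnetic one \cite{BW}.

In Section \ref{sec:cycle} we use the idea of \cite{BCHS} of restricting the Dirichlet-to-Neumann form to the boundary data for which the problem at $\lambda$ is solvable. The comparison of nodal and Robin counts in Section \ref{sec:bounds} follows the one in \cite{AB} for $\alpha=\pi/2$.

\section{Robin map and counting functions}\label{sec:robin}

In this section and the next one, $\B_0$ may be any subset of $Z$. In particular, we allow $\B=\emptyset$, for which $H_\B=H$ and $X_\B=X$. We use the following standard fact twice.

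\begin{lem}\label{lem:iso}
Let $Q$ be a quadratic form on a real vector space, and let $K$ be a finite-dimensional subspace on which $Q$ vanishes. Let $\rho$ be the codimension of its $Q$-orthogonal complement $K^\perp$. Then
\[ \Mor Q=\Mor(Q|_{K^\perp})+\rho,\qquad \Null Q=\Null(Q|_{K^\perp})-\rho . \]
\end{lem}

\begin{proof}
Let $K_1$ be a complement of $K\cap\ker Q$ in $K$, and let $K_2$ be a complement of $K^\perp$ in the whole space. Both have dimension $\rho$, and $Q$ pairs them nondegenerately. Since $Q|_{K_1}=0$, the form has signature $(\rho,\rho)$ on $K_1\oplus K_2$. Let $U=(K_1\oplus K_2)^\perp$. Then the whole space is $(K_1\oplus K_2)\oplus U$, while $K^\perp=K_1\oplus U$. Both sums are orthogonal, and the formulas follow.
\end{proof}

Let $\widehat\F$ be the space of functions which are $H^1$ on each edge and continuous outside $\B_1$. On this space put
\[ Q_\mu(u)=\int_\Gamma\big((u')^2+(q-\mu)u^2\big)\,dx+\sum_{v\in\B_1}\cot\alpha_v\,\big(u(v_+)^2-u(v_-)^2\big). \]
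On continuous functions, $Q_\mu$ is the form of $H-\mu$. On $\F=\{u\in\widehat\F:u|_{\B_0}=0\}$, it is the form of $H_\B-\mu$.

For a constant angle and points of degree two, the next result is contained in \cite[thm.~1.6, prop.~3.4]{BPS}.

\begin{prop}\label{prop:robin}
If $\mu$ is not an eigenvalue of $H$ or $H_\B$, then $\Lambda^\B(\mu)$ is symmetric and invertible, and
\begin{align*}
\Mor\Lambda^\B(\mu)&=|\B_1|+\Mor(H-\mu)-\Mor(H_\B-\mu),\\
\Pos\Lambda^\B(\mu)&=|\B_0|-\Mor(H-\mu)+\Mor(H_\B-\mu).
\end{align*}
\end{prop}

\begin{proof}
On $\widehat\F\oplus\R^{\B_1}$ consider the form
\[ \Phi(u,\eta)=Q_\mu(u)-2\sum_{v\in\B_1}\eta_v\,\frac{u(v_+)-u(v_-)}{\sin\alpha_v}. \]
Apply Lemma \ref{lem:iso} to $K=0\oplus\R^{\B_1}$. The space $K^\perp$ consists of the pairs with $u$ continuous, so $\rho=|\B_1|$. Hence $\Phi$ is nondegenerate and $\Mor\Phi=\Mor(H-\mu)+|\B_1|$.

Integration by parts shows that $(u,\eta)$ is $\Phi$-orthogonal to $\F\oplus0$ exactly when $u$ solves the problem \eqref{eq:bvp} with $\xi=(u|_{\B_0},\eta)$. This problem is uniquely solvable. So the whole space is the orthogonal direct sum of $\F\oplus0$ and a space of solutions parametrized by $\xi\in\R^\B$.

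For such a solution and any $(w,\zeta)$, the associated bilinear form is
\[ \Phi\big((u,\eta),(w,\zeta)\big)=-\sum_{z\in\B_0}w(z)\sum_e\nabla u_e(z)-\sum_{v\in\B_1}\zeta_v\,\frac{u(v_+)-u(v_-)}{\sin\alpha_v}. \]
We have $u=\cos\alpha_v\,\tau u+\sin\alpha_v\,\tau'u$ and $\tau u(v_+)=\tau u(v_-)$. Therefore the right hand side equals $\langle\Lambda^\B(\mu)\xi,(w|_{\B_0},\zeta)\rangle$. Thus $\Lambda^\B(\mu)$ is symmetric and invertible, and
\[ \Mor\Phi=\Mor(H_\B-\mu)+\Mor\Lambda^\B(\mu). \]
This proves the first formula. The second follows because the two indices add up to $|\B|$.
\end{proof}

\section{Basic properties of the cycle form}\label{sec:cycle}

\begin{prop}\label{prop:cycle}
The position of $\lambda$ in the spectrum of $H_\B$ is given by
\begin{align}
\Mor(H_\B-\lambda)&=|Z|-|\B_0|-\Mor_\le X_\B,\label{eq:c1}\\
\Mor_\le(H_\B-\lambda)&=\nu_0-\beta_0+|\B_1|+\Pos_\ge X_\B.\label{eq:c2}
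\end{align}
\end{prop}

\begin{proof}
Write $Q=Q_\lambda|_\F$. Cut $S\setminus Z$ at $\B_1$, and let $D$ range over the resulting components. Let $\nu'$ be their number and $\beta'$ their total Betti number. Each cut raises the Euler characteristic by one, so
\begin{equation}\label{eq:euler}
\nu'-\beta'=\nu_0-\beta_0+|\B_1| .
\end{equation}

1. Let $\F_0=\{u\in\F:u|_Z=0\}$. On $\F_0$ the form $Q$ splits over the components $D$ and the dead edges. It is positive definite on the dead edges by the choice of $Z$.

Let $f_D$ equal $f$ on $D$ and zero elsewhere. It is an eigenfunction on $D$, with Dirichlet conditions at the ends in $Z$ and Robin conditions at the ends in $\B_1$. The ground state of such a problem on a connected graph is simple and positive \cite{Kur}. Since $f_D$ has constant sign, it is that ground state. Hence $Q\ge0$ on $\F_0$, with kernel $K=\operatorname{span}\{f_D\}$ of dimension $\nu'$.

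2. Let $U$ be the $Q$-orthogonal complement of $\F_0$ in $\F$. It consists of those $u\in\F$ which solve $-u''+qu=\lambda u$ on the edges, satisfy the Neumann-Kirchhoff conditions outside $Z\cup\B_1$, and satisfy $\tau u(v_\pm)=0$ on $\B_1$. We have $U\cap\F_0=K$, and the Fredholm alternative gives $K^\perp=U+\F_0$.

For $w\in\F$ with $w|_Z=\xi$, integration by parts gives
\begin{equation}\label{eq:flux}
Q(w,f_D)=-\sum_{(e,z)}\xi(z)\nabla f_e(z),
\end{equation}
where the sum is over the ends of $D$ lying in $Z$. Let $W$ be the space of $\xi\in\R^Z$ which vanish on $\B_0$ and make \eqref{eq:flux} zero for every $D$. Restriction to $Z$ identifies $U/K$ with $W$, and $Q$ induces a form $Q_W$ on it. The codimension of $K^\perp$ is $\rho=|Z|-|\B_0|-\dim W$.

The space $K^\perp/K$ is the orthogonal sum of $W$ and $\F_0/K$, and $Q$ is positive definite on the second summand. So $Q|_{K^\perp}$ has negative index $\Mor Q_W$ and nullity $\nu'+\Null Q_W$. Lemma \ref{lem:iso} gives
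\begin{equation}\label{eq:QW}
\Mor Q=|Z|-|\B_0|-\Pos_\ge Q_W,\qquad \Mor_\le Q=\nu'+\Mor_\le Q_W .
\end{equation}

3. For $u\in U$, the Wronskian $y_e=fu'-f'u$ is constant on each live edge, and $y_{e,v}=f\nabla u_e-u\nabla f_e$ at $v$. The vertex conditions for $f$ and $u$ show that $(y,u|_Z)\in Y_\B$. This pair is zero for $u\in K$. We obtain a map $\iota\colon W\to Y_\B$ of the form $\xi\mapsto(y,\xi)$.

Conversely, let $(y,\xi)\in Y_\B$. Summing \eqref{eq:Y} over the vertices of each $D$ shows that $\xi\in W$. Hence
\[ Y_\B=\iota(W)\oplus Y^0,\qquad Y^0=\{(y,\xi)\in Y_\B:\xi=0\}. \]
The space $Y^0$ is the cycle space of $\bigsqcup D$ and has dimension $\beta'$. Its elements are supported on edges with no endpoint in $Z$, where $r_e>0$. So $X$ is positive definite on $Y^0$.

4. Let $u\in U$ have Wronskian $y$, and let $(\tilde y,\tilde\xi)\in Y_\B$. On a live edge, $u-y_eg$ is a multiple of $f$. Therefore $r_ey_e$ is the increment of $u/f$ along $e$, with the same convention at zeros as in \eqref{eq:r}. It follows that
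\[ \sum_{e\text{ live}}r_ey_e\tilde y_e=-\sum_{(e,v)}\tilde y_{e,v}\,\frac{u_e}{f_e}(v)
=\sum_{z\in Z}\tilde\xi(z)\sum_{e\text{ live}}\nabla u_e(z). \]
Here the terms at $v\notin Z\cup\B_1$ cancel by \eqref{eq:Y}, and $\tilde y$ vanishes next to $\B_1$. Integration by parts on the dead edges supplies the terms $\tilde\xi(z)\nabla u_e(z)$ for dead $e$. Thus
\[ X\big((y,u|_Z),(\tilde y,\tilde\xi)\big)=\sum_{z\in Z}\tilde\xi(z)\sum_e\nabla u_e(z)=-Q(u,w) \]
for every $w\in\F$ with $w|_Z=\tilde\xi$. So $\iota(W)$ is $X$-orthogonal to $Y^0$, and $X\circ\iota=-Q_W$. Consequently
\[ \Mor_\le X_\B=\Pos_\ge Q_W,\qquad \Pos_\ge X_\B=\beta'+\Mor_\le Q_W . \]
Substitute this into \eqref{eq:QW} and use \eqref{eq:euler}.
\end{proof}

\section{Proof of Theorems \ref{thm:def} and \ref{thm:stab}}\label{sec:proof}

\subsection*{Proof of Theorem \ref{thm:def}}

Proposition \ref{prop:robin} at $\mu=\lambda+\eps$, together with \eqref{eq:c2}, gives
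\[ \Pos\Lambda^\B(\lambda+\eps)=|\B_0|-N(\lambda)+(\nu_0-\beta_0+|\B_1|)+\Pos_\ge X_\B . \]
The bracket is the Euler characteristic of $S$ cut at $(Z\cap S)\cup\B_1$. This graph is obtained from $S_\B$ by further cuts at $Z\setminus\B_0$, so the bracket equals
\[ \nu_\B-\beta(S_\B)+\sum_{z\in Z\setminus\B_0}(\deg_Sz-1). \]
This proves \eqref{eq:main}. The bounds on $\kappa_\B$ follow from \eqref{eq:dim}. If all zeros have degree two, then $\phi_\B=|Z|$ and $\dim Y_\B=\beta(S_\B)$, so $\kappa_\B=\Mor X_\B$. \qed

\subsection*{Proof of Theorem \ref{thm:stab}}

Formulas \eqref{eq:X} are Proposition \ref{prop:cycle} for $\B=\emptyset$. Subtracting them from \eqref{eq:c1} and \eqref{eq:c2}, we obtain
\begin{align*}
\Mor_\le(H-\lambda)-\Mor_\le(H_\B-\lambda)&=\Pos_\ge X-\Pos_\ge X_\B-|\B_1|,\\
\Mor(H_\B-\lambda)-\Mor(H-\lambda)&=\Mor_\le X-\Mor_\le X_\B-|\B_0| .
\end{align*}
It remains to apply Proposition \ref{prop:robin} at $\lambda+\eps$ and at $\lambda-\eps$. \qed

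\subsection*{Proof of Corollary \ref{cor:old}}

For $\alpha=0$ we have $\B=Z$. Then $Y_\B=Y^0$ has dimension $\beta_0=\beta(S_\B)$, and $X_\B$ is positive definite. If $q=0$ and $\lambda>(\pi/\lmin)^2$, then the interior of each live edge of the original graph contains a zero and a point of $\B$. So $\beta_0=\beta(S_\B)=0$ and $Y_\B=0$. In both cases the claim follows from the two theorems. \qed

\subsection*{The correction is necessary}

Let $q=0$, $\beta\ge1$, and $0<a<\pi/2$. Join two vertices by $\beta+1$ edges, each identified with $[-a,a]$. At each of the two vertices attach a pendant edge of length $\pi+\arctan((\beta+1)\cot a)$. The function $\sin x$ on the parallel edges extends to an eigenfunction with $\lambda=1$, and $\lambda\lmin^2=4a^2$.

There is one Neumann point on each pendant edge and none elsewhere, so $Y_{\pi/2}=Y$. Each parallel edge has $r_e=-2\cot a$, so $X$ is negative definite. Hence $\kappa_{\pi/2}=\beta$, and \eqref{eq:BPS} fails by $\beta$. By Theorem \ref{thm:stab}, the index $\Pos\Lambda^f_\alpha(\lambda-\eps)$ equals $\beta$ for $\alpha=0$ and equals $0$ for $\alpha=\pi/2$.

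\section{Robin count and Betti number}\label{sec:bounds}

From now on $q=0$, $\lambda=k^2>0$, and $\Gamma$ has no vertices of degree two. Let $V$ and $E$ be its numbers of vertices and edges.

\subsection*{The surplus in terms of vertex data}

Suppose that $f$ vanishes at no vertex, and put
\[ p_{e,v}=\frac{\nabla f_e(v)}{kf(v)},\qquad\text{so that}\quad\sum_ep_{e,v}=0 . \]
On an edge $e=uv$ write $f=A_e\cos(kx-\theta)$. Then $A_e^2=f(v)^2(1+p_{e,v}^2)$, and likewise at $u$. Taking $g=\sin(kx-\theta)/(kA_e)$ in \eqref{eq:r} gives
\begin{equation}\label{eq:rp}
r_e=\frac{p_{e,u}+p_{e,v}}{kA_e^2}=\frac{\psi(p_{e,u})}{kf(u)^2}+\frac{\psi(p_{e,v})}{kf(v)^2},\qquad \psi(p)=\frac p{1+p^2}.
\end{equation}

Let $o_{e,v}$ be $1$ at the initial end of $e$ and $-1$ at its terminal end. Call an edge end \emph{descending} if $kp_{e,v}\le o_{e,v}\cot\alpha$. Let $m_v$ be the number of descending ends at $v$.

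\begin{prop}\label{prop:omega}
If $f$ vanishes at no vertex, then $\lambda$ is simple if and only if $X$ is nondegenerate. In that case
\begin{equation}\label{eq:omega}
\omega_\alpha=\Mor X+\beta-1-\sum_v(m_v-1).
\end{equation}
\end{prop}

\begin{proof}
Here $\dim Y=\beta$ and $\nu_0-\beta_0=1-\beta+|Z|$. Adding the two formulas \eqref{eq:X} gives $\Null X=N(\lambda)-n(\lambda)$. For simple $\lambda$, the second of them reads $|Z|-(n(\lambda)-1)=\Mor X$.

On an edge $[0,\ell]$, the function $f'/f-\cot\alpha$ strictly decreases between zeros of $f$, and it jumps from $-\infty$ to $+\infty$ at each zero. The initial end is descending if this function is $\le0$ at $0$, and the terminal end is descending if it is $\ge0$ at $\ell$. So the number of Robin points inside the edge, minus the number of zeros, is one minus the number of descending ends. Summing over edges gives $|\mathcal P_\alpha|-|Z|=E-\sum_vm_v$. Since $E-V=\beta-1$, this proves \eqref{eq:omega}.
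\end{proof}

\subsection*{Proof of Theorem \ref{thm:bounds}}

At each vertex,
\[ \sum_e(kp_{e,v}-o_{e,v}\cot\alpha)=-b_v . \]
So $m_v\ge1$ unless $v$ is counted in $V_-$. By genericity, $m_v\le\deg v-1$ unless $v$ is counted in $V_+$. Hence
\[ V-V_-\le\sum_vm_v\le2E-V+V_+ . \]
Together with $0\le\Mor X\le\beta$ and \eqref{eq:omega}, this gives \eqref{eq:bounds}.

Now let $\alpha=\pi/2$ and let $\Gamma$ have no bridges, so that all degrees are at least three. Suppose that $\omega=2\beta-1$. Then $X$ is negative definite, and $m_v=1$ for every $v$. Thus at each vertex there are positive values $p_1,\dots,p_{d-1}$, $d\geq3$, and the remaining value is $-\sum p_i$. Since
\[ \psi\Big(\sum_ip_i\Big)=\sum_i\frac{p_i}{1+(\sum_jp_j)^2}<\sum_i\psi(p_i), \]
we have $\sum_e\psi(p_{e,v})>0$ at every vertex. By \eqref{eq:rp}, $\sum_er_e>0$.

Choose $C\in H_1(\Gamma;\mathbb Z/2)$ uniformly at random and view it as a set of edges. No edge is a bridge, so each edge belongs to $C$ with probability $1/2$. The set $C$ is an edge-disjoint union of cycles, so it is the support of a current $y^C\in Y$ with values $\pm1$. The mean of $X(y^C)=\sum_{e\in C}r_e$ is $\frac12\sum_er_e>0$. This contradicts the negativity of $X$.

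If $\omega=1-\beta$, then $X$ is positive definite and exactly one $p_{e,v}$ is positive at each vertex. The same argument applies with all signs reversed. This proves \eqref{eq:bridgeless}. \qed

\section{Ladders and proof of Theorem \ref{thm:sharp}}

\subsection*{Prescribing an eigenfunction}

We call numbers $f(v)\ne0$ and $p_{e,v}$ on a combinatorial graph \emph{admissible data} if
\begin{equation}\label{eq:adm}
\sum_ep_{e,v}=0\ \text{ for every }v,\qquad
f(u)^2(1+p_{e,u}^2)=f(v)^2(1+p_{e,v}^2)\ \text{ for every }e=uv .
\end{equation}
Such data define a form $X$ by \eqref{eq:rp} with $k=1$. The next lemma uses the linear flow on the torus of edge lengths, as in \cite{BG,AB}.

\begin{lem}\label{lem:flow}
Take admissible data with $X$ nondegenerate, and rationally independent edge lengths $\vec\ell$. Then there are eigenfunctions on this metric graph, with eigenvalues tending to infinity, whose values $f(v)$ and $p_{e,v}$ converge to the given data.
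\end{lem}

\begin{proof}
Along a solution of $-f''=f$, the vector $(f,f')$ rotates with unit speed. By \eqref{eq:adm}, we can therefore choose edge lengths $\vec a_0$ for which the data belong to an eigenfunction with eigenvalue $1$. This eigenvalue is simple by Proposition \ref{prop:omega}.

A simple eigenvalue $\lambda(\vec a)$ and its eigenfunction depend analytically on the lengths $\vec a$ \cite[sec.~3.1]{BK}. For the normalized eigenfunction, Hadamard's formula \cite{Fr} reads
\[ \partial\lambda/\partial a_e=-\big((f')^2+\lambda f^2\big)\big|_e<0 . \]
By the implicit function theorem, there is a continuous function $s(\vec a)$ near $\vec a_0$ with $s(\vec a_0)=0$ and $\lambda(\vec a+s(\vec a)\vec\ell\,)=1$.

By Kronecker's theorem, there are $k_i\to\infty$ and $\vec a_i\to\vec a_0$ with $k_i\vec\ell\equiv\vec a_i$ modulo $2\pi$. At eigenvalue $1$, adding multiples of $2\pi$ to the lengths does not change the vertex data. Rescaling the graph does not change them either. So the numbers $(k_i+s(\vec a_i))^2$ are the required eigenvalues.
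\end{proof}

Suppose in addition that $p_{e,v}\ne0$ at all vertices other than leaves. By \eqref{eq:rp} and Proposition \ref{prop:omega}, all but finitely many of these eigenfunctions are $\pi/2$-generic and have Neumann surplus
\begin{equation}\label{eq:h}
\omega=\Mor X+\beta-1-h,\qquad h=\sum_{v\text{ not a leaf}}\big(\#\{e:p_{e,v}<0\}-1\big),
\end{equation}
where $X$ and $h$ are computed from the given data. It remains to construct data with prescribed $\Mor X$ and $h$. On a ladder these two numbers can be chosen independently.

\subsection*{Proof of part (1)}

Take a path, the \emph{spine}, with successive vertices
\[ v_{-J-1},\ v_{-J},\ \dots,\ v_{-1},\ v_1,\ \dots,\ v_J,\ v_{J+1}, \]
where $J=\beta$. For $1\le j\le J$, join $v_{-j}$ to $v_j$ by a \emph{rung}. Attach $L-2$ further pendant edges to endpoints of rungs, in any way. This graph has Betti number $\beta$ and $L$ leaves.

Choose nonzero numbers $t_1,\dots,t_J$ with $t_j\ne t_{j-1}$, where $t_0=0$. At $v_{\pm j}$, $1\le j\le J$, put $f=(1+t_j^2)^{-1/2}$. At these vertices put $p=t_j$ on the spine edge leading towards the center, $p=-t_j$ on the other spine edge, and $p=0$ on the rung and on the added pendant edges. At each leaf put $p=0$, and let $f>0$ be determined by \eqref{eq:adm}. These data are admissible, and $A_e=1$ on the spine.

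By \eqref{eq:rp}, the rungs have $r_e=0$ and the central edge has $r_e=2t_1$. For $2\le j\le J$, the edges $v_{j-1}v_j$ and $v_{-j}v_{-j+1}$ have $r_e=t_j-t_{j-1}$. These two edges form a cut, so a cycle has the same current $I_j$ through both, measured along the spine. Let $I_1$ be the current through the central edge. Then $I_1,\dots,I_J$ are coordinates on $Y$, and
\begin{equation}\label{eq:ladder}
X=2\sum_{j=1}^J(t_j-t_{j-1})I_j^2 .
\end{equation}
This form is nondegenerate, and a suitable choice of the $t_j$ gives it any index in $\{0,\dots,\beta\}$.

We now perturb the data, keeping the values $f(v_{\pm j})$, $1\le j\le J$, fixed. At the $2\beta+L-2$ ends of rungs and added pendant edges which lie on the spine, replace $p=0$ by $p=\pm\eta$. Here $\eta>0$ is small and \emph{the signs are arbitrary}. The second condition in \eqref{eq:adm} still holds on each rung, since $f(v_j)=f(v_{-j})$.

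Leave the central edge unchanged and move outwards along each half of the spine. At each vertex, the first condition in \eqref{eq:adm} determines $p$ on the next spine edge. The second condition then determines $p$ at the far end of that edge, close to its old nonzero value. On a pendant edge, it determines the value of $f$ at the leaf instead. We obtain admissible data which tend to the original data as $\eta\to0$.

For small $\eta$, the form $X$ remains nondegenerate with the same index. Each endpoint of a rung still has exactly one negative $p$ on the spine. So $h$ is the number of minus signs we chose, which is any integer in $\{0,\dots,2\beta+L-2\}$. By \eqref{eq:h}, every integer from $1-\beta-L$ to $2\beta-1$ is obtained. \qed

\subsection*{Proof of part (2)}

Let $J=\beta-1$, add no pendant edges, and replace the two terminal edges of the spine by a single edge $v_Jv_{-J}$. This graph has Betti number $\beta$ and no bridges. With the same unperturbed data, the new edge has $r_e=-2t_J$. So \eqref{eq:ladder} holds with the sum extended to $j=J+1$ and with $t_{J+1}=0$. Taking a sequence $t_0,\dots,t_{J+1}$ which first increases and then decreases, we obtain any index in $\{1,\dots,\beta-1\}$.

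Perturb as before, but use the same sign at both ends of each rung. The data remain symmetric under $v_j\leftrightarrow v_{-j}$, so \eqref{eq:adm} holds on the new edge too. Now $h$ is any even number from $0$ to $2\beta-2$. Since $\beta\ge3$, the index takes at least two consecutive values. Thus \eqref{eq:h} gives every integer from $2-\beta$ to $2\beta-2$.

For $L=1$, subdivide the central edge by a vertex $v_0$ and attach a pendant edge there. In the unperturbed data put $f(v_0)=1$ and $p=0$ at $v_0$. This does not change $X$. Start the perturbation at $v_0$, with $p=\pm\eta$ on both spine edges and $p=\mp2\eta$ on the pendant edge, and proceed outwards. The vertex $v_0$ contributes $0$ or $1$ to $h$, according to the sign. We obtain every integer from $1-\beta$ to $2\beta-2$. \qed

\subsection*{Proof of part (3)}

Use the graph of part (1) with one added pendant edge at each endpoint of each rung. Orient the spine from $v_{-J-1}$ to $v_{J+1}$, and each rung from $v_{-j}$ to $v_j$. Orient the added edges into $v_{-j}$ and out of $v_j$. Then $b_v=0$ except at the leaves, and $V_++V_-=L$.

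Along the eigenfunctions constructed in part (1), $k\to\infty$, while the numbers $p_{e,v}$ at vertices other than leaves have nonzero limits. So these eigenfunctions are eventually $\alpha$-generic, and at such vertices $m_v$ is the same for $\alpha$ as for $\pi/2$. At a leaf, $m_v$ drops from $1$ to $0$ exactly when $b_v<0$. By \eqref{eq:omega}, $\omega_\alpha=\omega+V_-$. This runs through all integers in \eqref{eq:bounds}. \qed

\subsection*{Proof of Corollary \ref{cor:courant}}

On each Neumann domain, $f$ satisfies the Neumann-Kirchhoff conditions. Since $\lambda>0$, it has mean zero there, so the domain contains a point of $Z\cap S$. These points are not cut, so different domains contain different points. By \eqref{eq:X} and \eqref{eq:dim},
\[ \nu_{\pi/2}\le|Z\cap S|=n(\lambda)-1+\Mor_\le X-|Z\setminus S|\le n(\lambda)-1+\beta . \]
Equality holds when $\omega=2\beta-1$ and $\lambda>(\pi/\lmin)^2$. By Theorem \ref{thm:sharp}(1), this happens infinitely often on a ladder. \qed

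\end{document}
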